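\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\score}{\mathit{score}}

\title{Scoring Rules Broadly Resist Candidate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how hard it is to change the outcome of an election by adding,
deleting, or partitioning candidates when the election uses a
positional scoring rule. The answer was known for particular rules,
such as plurality, veto, and Borda. We show that every scoring rule
resists all seven standard constructive cases, by reductions that do
not depend on the rule. An efficiently computable rule also resists all
seven destructive cases if it departs from Borda by an
inverse-polynomial amount sufficiently often. Under a hardness
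assumption for vertex cover, an efficiently computable pure scoring
rule is vulnerable to some case of candidate control if and only if it
agrees with Borda for all large numbers of candidates.
\end{abstract}

\section{Introduction}

A candidate who cannot win an election may still decide it. Arrow's
Theorem shows that a reasonable ranked voting system must let third
candidates affect the contest between two others~\cite{Arr}, and Dutta,
Jackson, and Le Breton proved a similar result about
withdrawals~\cite{DJL}. Whoever determines the list of candidates
therefore has some power over the result.

Bartholdi, Tovey, and Trick proposed computational hardness as a
defense against this power~\cite{BTT}. They considered a chair who
adds, deletes, or partitions candidates in order to make a favorite
win. Hemaspaandra, Hemaspaandra, and Rothe added the destructive goal
of making a rival lose~\cite{HHR}. There are now fourteen standard
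cases of candidate control, seven with each goal.

For scoring rules these cases have been settled one rule at a time.
Plurality resists all fourteen~\cite{BTT,HHR,FHHR}. Lin treated adding
and deleting candidates for $k$-approval and $k$-veto~\cite{Lin}, and
Maushagen and Rothe treated partitions for veto~\cite{MR}. Borda took a
series of papers~\cite{EFS,LNRVW,CFNT}, completed by Neveling and
Rothe~\cite{NR}, and it is vulnerable in five destructive cases. By
contrast, classifications of all pure scoring rules are known for
possible winners~\cite{BD,BR} and for control by adding or deleting
\emph{voters}~\cite{HHS,HS}. To our knowledge there has been no such
classification for any case of candidate control. The added difficulty
is that the chair's action changes the scoring vector itself, along
with the positions in every vote.

Our starting point is Menton's work on normalized range
voting~\cite{Men}. That system rescales each vote to the full range
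over the candidates who take part. A spoiler who never wins can thus
change the margin between two leaders by a controlled amount, and
Menton uses this to encode hitting set, building on constructions
from~\cite{HHR,ENR}. A scoring rule can be viewed in the same way, as
spreading a range of fixed length over whichever candidates take part.
We do not know where in the vote that range is spent. However, if we
try a spoiler in every position, its effects add up to the whole range.
This gives spoiler constructions that work for all scoring vectors at
once.

We will show that every scoring rule resists all seven constructive
cases. In the destructive cases the deciding quantity is the second
difference of the normalized vector, which vanishes only for Borda. We
obtain all fourteen resistances for every efficient rule in which this
quantity is often at least inverse-polynomial. Under a hardness
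assumption, we determine exactly which efficient rules resist
destructive adding and deleting, and we show that Borda is the only
efficient pure rule with any vulnerability, up to changes in finitely
many vectors. This is a computational counterpart to Saari's finding
that Borda is the scoring rule whose subelections are most tightly
related~\cite{Saa}. The same constructions extend recent results on
party nominations~\cite{SCT,CS}.

\section{Scoring Rules}

An election $(C,V)$ consists of a candidate set $C$ and a list $V$ of
votes, each a linear order of $C$. Votes are unweighted and are listed
one by one. For $S\subseteq C$, the election $(S,V)$ uses the votes
restricted to $S$.

A \emph{scoring rule} specifies, for every length $m\geq2$, a real
vector $\alpha^m=(\alpha_1,\ldots,\alpha_m)$ with
$\alpha_1\geq\cdots\geq\alpha_m$ and $\alpha_1>\alpha_m$. In an
election with $m$ candidates, each vote gives $\alpha_j$ points to its
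$j$th candidate, and those with the largest total win. A lone candidate
always wins. Plurality uses $(1,0,\ldots,0)$, veto uses
$(1,\ldots,1,0)$, Borda uses $(m-1,\ldots,1,0)$, and Dowdall uses
$(1,1/2,\ldots,1/m)$.\footnote{Since constant vectors are excluded,
$k$-approval here approves $\min(k,m-1)$ candidates, and similarly for
$k$-veto. This convention matters only for our partition results, where
very small subelections can occur.}

\paragraph{Example}
In the following election $a$ is the plurality winner. Deleting $c$,
who finishes last, makes $b$ the winner by five points to four.

\begin{center}
\begin{tabular}{c|c}
\# Voters & Vote\\
\hline
4 & $a>c>b$\\
3 & $b>a>c$\\
2 & $c>b>a$
\end{tabular}
\end{center}

A rule is \emph{efficient} if its vectors are rational and $\alpha^m$
can be computed in time polynomial in $m$. It is \emph{pure} if each
$\alpha^m$ arises from $\alpha^{m+1}$ by deleting one entry and
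applying an increasing affine map~\cite{BD,HHS}. We assume neither
property unless we say so.

\section{Normalized Scoring Rules}

Replacing $\alpha_j$ by $(\alpha_j-\alpha_m)/(\alpha_1-\alpha_m)$ does
not change the winners. This is the map that normalized range voting
applies to each vote. From now on every vector has $\alpha_1=1$ and
$\alpha_m=0$. When a candidate set $S$ is under discussion, $m$ means
$|S|$ and $\alpha$ means $\alpha^m$.

For example, every vector of length three is now $(1,\theta,0)$.
Compare these two pairs of votes.

\begin{center}
\begin{tabular}{cc|c}
First vote & Second vote & Score of $c$\\
\hline
$c>b>d$ & $d>c>b$ & $1+\theta$\\
$b>c>d$ & $d>b>c$ & $\theta$
\end{tabular}
\end{center}

Without $b$ the pairs are identical. With $b$, the second pair costs
$c$ exactly one point, whatever $\theta$ is.

For $m\geq3$, define the \emph{bend} of the rule at length $m$ by
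\[
\Delta(m)=\max_{1\leq j\leq m-2}|\alpha_j-2\alpha_{j+1}+\alpha_{j+2}|.
\]
Then $0\leq\Delta(m)\leq1$, and $\Delta(m)=0$ exactly when $\alpha^m$
is the Borda vector. Call a set of lengths \emph{dense} if, for some
constant $g$, it meets $[N,N^g]$ for every integer $N\geq2$. A rule is
\begin{itemize}
\item \emph{eventually Borda} if $\Delta(m)=0$ for all large $m$;
\item \emph{bent} if the lengths with $\Delta(m)>0$ are dense;
\item \emph{strongly bent} if, for some constant $g$, the lengths with
  $\Delta(m)\geq m^{-g}$ are dense.
\end{itemize}
Dowdall, $k$-approval, and $k$-veto are strongly bent. So is every rule
that can be written with polynomially bounded integer points and
differs from Borda at all large lengths.

\section{Control}

In \emph{constructive} control the chair wants a distinguished
candidate to be the unique winner, and in \emph{destructive} control
the chair wants to prevent this. We use the customary
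terms~\cite{BTT,HHR}.

\paragraph{Immunity}
A rule is \emph{immune} to a case of control if the chair's action can
never achieve a goal that was not already met.

\paragraph{Vulnerability}
A rule that is not immune is \emph{vulnerable} if the corresponding
problem below is in P.

\paragraph{Resistance}
A rule that is not immune is \emph{resistant} if that problem is
NP-hard under polynomial-time many-one reductions. For efficient rules
all the problems are in NP.

\subsection*{Control by Adding Candidates}
\begin{description}
\item[Given] Disjoint candidate sets $C_0$ and $B$, votes $V$ over
  $C_0\cup B$, a distinguished candidate in $C_0$, and a limit $k$.
\item[Question] Does some $B'\subseteq B$ with $|B'|\leq k$ achieve the
  goal in $(C_0\cup B',V)$? In the \emph{unlimited} case there is no
  bound on $|B'|$.
\end{description}

\subsection*{Control by Deleting Candidates}
\begin{description}
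\item[Given] An election $(C,V)$, a distinguished candidate, and a
  limit $k$.
\item[Question] Can the goal be achieved by removing at most $k$ of the
  other candidates?
\end{description}

\subsection*{Control by Partition and Runoff Partition of Candidates}
\begin{description}
\item[Given] An election $(C,V)$ and a distinguished candidate.
\item[Question (Partition)] Can $C$ be split into $C_1,C_2$ so that the
  goal is achieved in a final round among $C_2$ and the survivors of
  $(C_1,V)$?
\item[Question (Runoff Partition)] Can $C$ be split into $C_1,C_2$ so
  that the goal is achieved in a final round among the survivors of
  $(C_1,V)$ and of $(C_2,V)$?
\end{description}

Either part may be empty. In the ties-promote (TP) model all winners of
a subelection survive. In the ties-eliminate (TE) model only a unique
winner does.

\section{Results}

Table~\ref{tab} places our results beside those known for plurality and
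Borda. In all our reductions the goal is unmet before the chair acts,
so they also rule out immunity. They remain valid if a tied winner
counts as winning.

\begin{table}[htp]
\footnotesize
\centering
\begin{tabular}{|l|c||c|c|c|c||c|c|c|c|c|}
\hline
Control by & Tie & \multicolumn{2}{c|}{Plurality} &
\multicolumn{2}{c||}{Borda} & Any rule & \multicolumn{2}{c|}{Bent} &
\multicolumn{2}{c|}{Strongly bent}\\
 & Model & C & D & C & D & C & C & D & C & D\\
\hline\hline
Adding & & R & R & R & V & R & R & R & R & R\\
Unlimited Adding & & R & R & R & V & R & R & -- & R & R\\
Deleting & & R & R & R & V & R & R & R & R & R\\
\hline
Partition & TE & R & R & R & V & R & R & -- & R & R\\
 & TP & R & R & R & R & R & R & -- & R & R\\
\hline
Runoff Partition & TE & R & R & R & V & R & R & -- & R & R\\
 & TP & R & R & R & R & R & R & -- & R & R\\
\hline
\end{tabular}
\caption{Constructive (C) and destructive (D) candidate control. R is
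resistant, V is vulnerable, and a dash means that no claim is made. The
columns for plurality~\cite{BTT,HHR,FHHR} and Borda~\cite{NR} were
known. The new destructive results assume an efficient rule.}
\label{tab}
\end{table}

We will always reduce from hitting set with sets of size two, that is,
from vertex cover, which is NP-complete~\cite{GJ}.

\begin{description}
\item[Given] A set $B$ of size $n$, two-element subsets
  $E_1,\ldots,E_t$ of $B$ with $t\geq1$, and an integer $k$ with
  $1\leq k<n$.
\item[Question] Is there a \emph{solution}, that is, a set
  $B'\subseteq B$ of size at most $k$ that meets every $E_i$?
\end{description}

\subsection{Setting Scores for All Rules at Once}

Divide $C$ into a set $R$ of at least two \emph{contenders} and a set
$O$ of other candidates, and fix $z\in R$. Call $S\subseteq C$
\emph{admissible} if $|S|\geq2$ and $R-\{z\}\subseteq S$. For
$A\subseteq O$ and admissible $S$, put
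\[
T_A(S)=1-\alpha_{1+|A\cap S|},\qquad U_A(S)=\alpha_{m-|A\cap S|}.
\]
An \emph{expression} is an integer combination of these functions. When
$|R|=2$ it may also have an integer constant term. Its \emph{weight} is
the sum of the absolute values of its coefficients, and this bounds its
absolute value.

Using cyclic shifts to equalize scores, and then making local changes,
is a standard method for a fixed candidate set~\cite{BD,HHS}. We need a
version that holds for many candidate sets together.

\begin{lemma}\label{realize}
Given an expression $F_r$ for each $r\in R$, we can construct votes $V$
such that, for every scoring rule and every admissible $S$,
\begin{enumerate}
\item[(a)] $\score(r)-F_r(S)$ is the same for all $r\in R\cap S$, and
\item[(b)] every member of $R\cap S$ outscores every member of
  $O\cap S$.
\end{enumerate}
This takes time polynomial in $|C|$ and the weights.
\end{lemma}

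\paragraph{Proof}
A \emph{template} is an order of $O$ with $|R|$ blanks inserted. To
\emph{expand} it, take all votes obtained by putting $z$ in one blank
and filling the others with a cyclic shift of a fixed order of
$R-\{z\}$. Every contender occupies every blank equally often, so the
contenders tie if $z\in S$. If $z\notin S$, the others tie for each
fixed placement of $z$.

To add one term to the score of $r$, expand the template below. Then
alter one of the votes that has $r$ in the blank marked $*$.

\begin{center}
\begin{tabular}{c|l|l}
Term & Template & Alteration\\
\hline
$+T_A$ & $A>*>O-A>\text{other blanks}$ & move $r$ to the top\\
$-T_A$ & $*>A>O-A>\text{other blanks}$ & move $r$ just below $A$\\
$+U_A$ & $\text{other blanks}>O-A>A>*$ & move $r$ just above $A$\\
$-U_A$ & $\text{other blanks}>O-A>*>A$ & move $r$ to the bottom
\end{tabular}
\end{center}

The score of $r$ changes by the stated term, and no other contender
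moves. When $|R|=2$, a vote with one contender first and the other last
changes their difference by exactly $1$, which supplies constants. This
gives (a).

Suppose that $N$ votes have been used, so all scores lie in $[0,N]$.
For each $y\in O$, add $N+1$ expansions of a template with all blanks
on top and $y$ last. In these votes every contender is above every
member of $O$. For each $r$ and $y$, at least $N+1$ of them have $r$
first and $y$ last. This gives (b) and preserves (a).~$\Box$

\medskip
Now let $O=B\cup D$, where $B$ is a set of \emph{spoilers} and
$D=\{d_1,\ldots,d_J,e,e'\}$ is a set of \emph{dummies}. We require
$J\geq|R|+|B|+1$, so that $|C|\leq2J+1$. Write
$D_a=\{d_1,\ldots,d_a\}$. For any candidate $y$, let $x_y$ be $1$ if
$y\in S$ and $0$ otherwise.

\begin{lemma}\label{poly}
Let $L$ be an affine function and $Q$ a multilinear polynomial of
degree at most two, both in the variables $(x_b)_{b\in B}$ and with
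integer coefficients. On admissible sets $S\supseteq D$, each of the
following is equal to an expression that does not depend on the rule.
\begin{enumerate}
\item[(a)] $\kappa_mL(x)$, where
  $\kappa_m=1+\alpha_{m-J}-\alpha_{J+1}\geq1$.
\item[(b)] $(\alpha_{a+1}-2\alpha_{a+2}+\alpha_{a+3})Q(x)$, for any
  fixed $0\leq a\leq J$.
\item[(c)] $(\alpha_{m-a-2}-2\alpha_{m-a-1}+\alpha_{m-a})Q(x)$, for any
  fixed $0\leq a\leq J$.
\end{enumerate}
The weights are polynomial in $J$ and the magnitudes of the
coefficients.
\end{lemma}

\paragraph{Proof}
All indices are valid because $m\geq J+3$. For $y\in B\cup\{e\}$,
\begin{align*}
T_{D_a\cup\{y\}}-T_{D_a}&=x_y(\alpha_{a+1}-\alpha_{a+2}),\\
U_{D_a\cup\{y\}}-U_{D_a}&=x_y(\alpha_{m-a-1}-\alpha_{m-a}).
\end{align*}
Summing both lines over $0\leq a<J$ gives $\kappa_mx_y$. We have
$\kappa_m\geq1$ because $m-J\leq J+1$. Since $x_e=1$, we obtain the
constant term of $L$ as well, proving (a).

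For distinct $y,y'\in B\cup\{e,e'\}$, the expression
\[
U_{D_a\cup\{y,y'\}}-U_{D_a\cup\{y\}}-U_{D_a\cup\{y'\}}+U_{D_a}
\]
equals $x_yx_{y'}(\alpha_{m-a-2}-2\alpha_{m-a-1}+\alpha_{m-a})$. Since
$x_e=x_{e'}=1$, every monomial of $Q$ has the form $x_yx_{y'}$. This
proves (c), and replacing $U$ by $-T$ proves (b).~$\Box$

\subsection{Constructive Control by Adding/Deleting Candidates}

\begin{lemma}\label{base}
From a hitting set instance we can construct in polynomial time an
election on $K\cup\{z\}\cup B$, with $|K|$ a power of two, that has the
following property under every scoring rule. Every candidate set
$S\supseteq K$ has a unique winner. The winner is $z$ if $z\in S$ and
$S\cap B$ is a solution, and it lies in $K$ otherwise.
\end{lemma}

\paragraph{Proof}
Let $R=\{z,r_0,\ldots,r_t\}$ and $K=(R-\{z\})\cup D$. Take the least
permitted $J$ that makes $|K|$ a power of two. Lemmas~\ref{realize}
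and~\ref{poly}(a) give the following scores, up to a common additive
term and the positive factor $\kappa_m$.

\begin{center}
\begin{tabular}{c|c}
Candidate & Score\\
\hline
$z$ & $0$\\
$r_0$ & $1+(t+2)\bigl(\sum_{b\in B}x_b-k-1\bigr)$\\
$r_i$, $1\leq i\leq t$ & $i+1-(t+2)\sum_{b\in E_i}x_b$
\end{tabular}
\end{center}

No other candidate can win. The entries are distinct modulo $t+2$, so
the winner is unique. The entry for $r_0$ is negative exactly when
$|S\cap B|\leq k$, and the entry for $r_i$ is negative exactly when $S$
meets $E_i$.~$\Box$

\begin{theorem}\label{cadd}
Every scoring rule is resistant to constructive control by adding a
limited or an unlimited number of candidates.
\end{theorem}

\paragraph{Proof}
In Lemma~\ref{base}, start with $K\cup\{z\}$, let $z$ be the
distinguished candidate, and let $B$ be available for addition. Whether
the limit is $k$ or absent, the successful additions are exactly the
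solutions.~$\Box$

\medskip
Deleting candidates needs another construction, since the chair can
delete contenders and upset the cyclic shifts. We will make the effect
of such deletions small.

Let $q>k$ be prime and let $|C|=q+1$. The \emph{wheel} on $q$ items,
indexed by $\mathbb{Z}_q$, consists of the $q(q-1)$ orders
\[
i>i+a>i+2a>\cdots>i+(q-1)a\qquad(i,a\in\mathbb{Z}_q,\ a\neq0).
\]
Let $G(y,y')$ be a wheel in which one item is the adjacent pair $y>y'$
and the other items are the remaining candidates. Let $H(y)$ be a wheel
on $C-\{y\}$, with $y$ placed on top of every vote.

\begin{lemma}\label{wheel}
Let $S$ arise by deleting at most $k$ candidates, and let
$\sigma=\alpha_1+\cdots+\alpha_m$. In each $G(y,y')$ or $H(y)$, every
candidate in $S$ scores within $k(k+1)$ of a common value plus that
candidate's \emph{bonus}. All bonuses are zero, with these exceptions.
\begin{enumerate}
\item[(a)] In $G(y,y')$ with $y,y'\in S$, the bonus of $y$ is $\sigma$
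  and that of $y'$ is $\sigma-(q-1)$.
\item[(b)] In $H(y)$ with $y\in S$, the bonus of $y$ is a number
  $\beta\geq q-1$ that does not depend on $y$.
\end{enumerate}
\end{lemma}

\paragraph{Proof}
Suppose that $q-1$ votes give a candidate ranks
$\rho_1,\ldots,\rho_{q-1}$ with $|\rho_\ell-\ell|\leq k$. Extend
$\alpha$ by ones on the left and zeros on the right. The candidate's
total lies between $\sum_\ell\alpha_{\ell+k}$ and
$\sum_\ell\alpha_{\ell-k}$. As $q-1+k\geq m-1$, it is within $k$ of
$\sigma$.

Call an item \emph{empty} if it has no member in $S$. Consider the
$q-1$ votes whose wheel starts at a given empty item. Since $q$ is
prime, any other item lies $\ell$ steps after the start exactly once
for each $\ell=1,\ldots,q-1$. A surviving candidate in that item has
rank $\ell+1$ or $\ell+2$ before the deletions, and between $1$ and $k$
candidates above it are deleted. The estimate therefore applies. Thus,
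if there are $f\leq k$ empty items, the votes starting at them give
every candidate a total within $k^2$ of $f\sigma$.

In $G(y,y')$, fix $a$ and consider the votes starting at nonempty
items. Restricted to $S$, they are all the rotations of one cyclic
order, once each, except that the rotation starting at $y'$ is missing
when $y,y'\in S$. A full set of rotations gives everyone $\sigma$. Over
all $a$, the missing rotations would give $q-1$ to $y'$ and $0$ to $y$.
They would give any other candidate ranks $\rho_\ell$ between
$\ell+1-k$ and $\ell+1$, and hence a total within $k$ of $\sigma$.
Subtracting these totals gives the claimed bonuses.

In $H(y)$, the votes starting at nonempty items give equal scores to
all of $S-\{y\}$. If $y\in S$, that score is $(q-1)(\sigma-1)$. We then
have $\sigma\leq m-1=q-f$, so the common value is
\[
(q-1)(\sigma-1)+f\sigma\leq(q-1)^2+f-f^2\leq(q-1)^2.
\]
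It does not depend on the choice of $y\in S$, and $y$ scores
$q(q-1)$.~$\Box$

\begin{theorem}\label{cdel}
Every scoring rule is resistant to constructive control by deleting
candidates.
\end{theorem}

\paragraph{Proof}
Let $R$ consist of the distinguished candidate $p$ and rivals $r_{i,j}$
for $1\leq i\leq t$ and $0\leq j\leq k$. The other candidates are the
members of $B$ and some dummies, one of which is called $d$. The
deletion limit is $k$.

For $b\notin R$ and $r\in R$, a \emph{link from $b$ to $r$} consists of
$G(r,b)$ together with $G(b,y)$ for every $y\in R-\{r\}$. If $b$ is
deleted, the link gives no bonuses. Otherwise, among the surviving
members of $R$, it gives $\sigma$ to $r$ and $\sigma-(q-1)$ to the
rest. The votes are as follows.

\begin{itemize}
\item Two links from $b$ to $r_{i,j}$, for all $i,j$ and each
  $b\in E_i$.
\item Three links from $d$ to $p$.
\item $2N+1$ copies of $H(y)$ for each $y\in R$, where $N$ is the
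  number of wheels in the first two groups.
\end{itemize}

The total number $W$ of wheels does not depend on $q$. Choose the least
prime $q>2Wk(k+1)+|R|+|B|$, and use enough dummies to have $q+1$
candidates. By Bertrand's postulate the construction has polynomial
size. By Lemma~\ref{wheel}, a lead of at least $q-1$ in total bonus
implies a strictly higher score.

If $p$ and $r_{i,j}$ survive, the bonus of $r_{i,j}$ minus that of $p$
is
\[
(q-1)\Bigl(2\sum_{b\in E_i}x_b-3x_d\Bigr).
\]
Within one $G$ wheel, any two bonuses differ by at most $q$. So in
total bonus $p$ leads every candidate outside $R$ by at least
$(2N+1)(q-1)-Nq\geq q-1$.

If the chair deletes a solution, the displayed quantity is at most
$-(q-1)$ for every rival, and $p$ is the unique winner. If there is no
solution, any permitted deletion leaves some $E_i$ untouched, and one
of the $k+1$ rivals $r_{i,j}$ survives. For that rival the displayed
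quantity is at least $q-1$, so $p$ is not a winner.~$\Box$

\subsection{Constructive Control by Partition of Candidates}

A partition can produce subelections of any size. We will add to
Lemma~\ref{base} a candidate $p$ who defeats $z$ but cannot win in the
presence of any member of $K$.

\begin{lemma}\label{block}
Let $|K|=2h$ be a power of two. We can construct in polynomial time a
list $P$ of votes over $K\cup\{p,z\}$ with these properties.
\begin{enumerate}
\item[(a)] When $P$ is restricted to $K$ or to $K\cup\{z\}$, every
  candidate takes every position equally often.
\item[(b)] More than half of the votes rank $p$ above $z$.
\item[(c)] If $S_0\subseteq K\cup\{p,z\}$ contains $p$ and meets $K$,
  then under any nonincreasing vector, $p$ has at most the average
  score in $(S_0,P)$.
\end{enumerate}
\end{lemma}

\paragraph{Proof}
We use the standard pairwise independent family of affine maps.
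Identify $K$ with the field of $2h$ elements, and apply all maps
$u\mapsto au+b$ with $a\neq0$ to a fixed order of $K$. In the resulting
orders, any two candidates occupy each ordered pair of distinct
positions exactly once. For each order and each $i=0,\ldots,2h$, form a
vote by inserting $z$ after the first $i$ candidates. Put $p$ directly
above $z$ if $i\geq h$, and last otherwise. Property (a) is immediate,
and $p$ is above $z$ in a fraction $(h+1)/(2h+1)$ of the votes.

Up to a constant, a nonincreasing vector is a nonnegative combination
of $j$-approval vectors. For (c) it is therefore enough to show, for
$1\leq j<|S_0|$, that a random vote puts $p$ among the first $j$ of
$S_0$ with probability at most $j/|S_0|$. Let $s=|S_0\cap K|\geq1$. We
will prove the bound $j/(s+2)$, which suffices since $|S_0|\leq s+2$.

If $j=s+1$, the event requires that $p$ is not last. Its probability is
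at most $(h+1)/(2h+1)\leq2/3\leq j/(s+2)$.

Now let $j\leq s$, and let $X$ count the members of $S_0$ in the first
half of the order of $K$. The event requires both $h\leq i<2h$ and
$X\leq j-1$. These are independent, so its probability is at most
$\frac12\Pr[X\leq j-1]$. This settles the case $2j\geq s+2$.

Otherwise put $y=s-2(j-1)$, so that $1\leq y\leq s$. The variable $X$
is a sum of $s$ indicators with mean $1/2$ and negative pairwise
covariances. Hence $\mathrm{E}X=s/2$ and $\mathrm{Var}\,X\leq s/4$.
Cantelli's inequality states that
$\Pr[X\leq\mathrm{E}X-u]\leq\mathrm{Var}\,X/(\mathrm{Var}\,X+u^2)$ for
$u>0$. Taking $u=y/2$ gives
\[
\Pr[X\leq j-1]\leq\frac{s}{s+y^2}\leq\frac{s-y+1}{s+1}
=\frac{2j-1}{s+1}\leq\frac{2j}{s+2}.
\]
The second inequality rearranges to $y(y-1)(s-y)\geq0$, and the last to
$2j\leq s+2$.~$\Box$

\begin{theorem}\label{cpart}
Every scoring rule is resistant to constructive control by partition
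and by runoff partition of candidates, in both tie models.
\end{theorem}

\paragraph{Proof}
The candidate set is $K\cup\{p,z\}\cup B$, with $p$ distinguished. Fix
an order of $B$. There are four groups of votes.

\begin{itemize}
\item The votes of Lemma~\ref{base}, with $p$ added last.
\item For each $v\in P$, the restriction of $v$ to $K\cup\{z\}$,
  followed by $B$ and then $p$.
\item For each $v\in P$ and each split of $B$ into a prefix $A$ and a
  suffix $A'$, possibly empty, $N_1+1$ votes $A>v>A'$. Here $N_1$ is
  the number of votes in the first two groups.
\item For each $v\in P$ and $b\in B$, $N_2+1$ votes $v>B-\{b\}>b$. Here
  $N_2$ is the number of votes in the first three groups.
\end{itemize}

We first consider three kinds of subelection $(S,V)$.

\medskip\noindent
\emph{(1) If $K\subseteq S$ and $p\notin S$, the unique winner is as in
Lemma~\ref{base}.} By Lemma~\ref{block}(a), the last three groups give
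equal scores to all of $S-B$. In the fourth group each $y\in S-B$ is
always above each $b\in S\cap B$, and at least $N_2+1$ votes have $y$
first and $b$ last. So no member of $B$ wins.

\medskip\noindent
\emph{(2) If $p\in S$ and $S$ meets $K$, then $p$ is not a winner.} In
each copy of $P$ within the last two groups, $S_0=S-B$ occupies a fixed
interval of positions. By Lemma~\ref{block}(c), $p$ receives at most
the average over $S_0$ from these groups. The first two groups give
nothing to $p$, and the second gives a positive total to $S_0$. Thus
$p$ is strictly below that average.

\medskip\noindent
\emph{(3) If $p\in S\subseteq\{p,z\}\cup B$, then $p$ is the unique
winner.} Some vote in $P$ has $p$ above $z$, so the fourth group puts
$p$ ahead of every member of $B$, as in (1). Suppose that $z\in S$. In
the last two groups $p$ and $z$ are adjacent. By Lemma~\ref{block}(b),
a split with $|A\cap S|=a$ gives $p$ a lead over $z$ of at least
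$(N_1+1)(\alpha_{a+1}-\alpha_{a+2})$. Every $a$ from $0$ to $m-2$
occurs, so the third group gives a lead of at least $N_1+1$. The fourth
group does not reduce it, and the first two reduce it by at most $N_1$.

\medskip
If $B'$ is a solution, take $C_1=K\cup\{z\}\cup B'$ and
$C_2=\{p\}\cup(B-B')$. By (1), only $z$ survives from $C_1$. By (3),
$p$ is the unique winner of every round in which it takes part.

Suppose that there is no solution but that $p$ is a final winner. By
(2), no round containing $p$ contains a member of $K$. Hence all of $K$
is in the part that does not contain $p$. If that part holds no
subelection, all of $K$ reaches the final. If it does, then by (1) its
unique winner lies in $K$ and reaches the final. Both possibilities
contradict (2).~$\Box$

\subsection{Destructive Control}

In destructive control a single rival must test the entire hitting set
instance. The quadratic terms of Lemma~\ref{poly} allow this. Let
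$R=\{c,w\}$, with $c$ distinguished and $w$ in the role of $z$, and let
$J\geq|B|+3$.

\begin{lemma}\label{duel}
Fix an efficient rule. Given $L$ and $Q$ as in Lemma~\ref{poly}, an
integer $\lambda$, and a length $m^*$ with $J+4\leq m^*\leq|C|$, we can
construct votes such that the following holds for every $S$ containing
$c$. If $S$ omits $w$ or a dummy, then $c$ is the unique winner.
Otherwise $c$ and $w$ outscore all other candidates, and
\[
\score(c)-\score(w)=\lambda+\kappa_mL(x)+\delta_mQ(x),
\]
where $\kappa_m\geq1$, $|\delta_m|\leq\Delta(m)$, and
$\delta_{m^*}=\Delta(m^*)$. The time is polynomial in $J$, $|\lambda|$,
and the magnitudes of the coefficients.
\end{lemma}

\paragraph{Proof}
Compute an index $j$ attaining $\Delta(m^*)$. If $j\leq J+1$, use
Lemma~\ref{poly}(b) with $a=j-1$. Otherwise use Lemma~\ref{poly}(c)
with $a=m^*-2-j\leq J$. Change the sign if necessary, and add $\lambda$
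and the expression from Lemma~\ref{poly}(a). We obtain an expression
$F$ with the required value whenever $R\cup D\subseteq S$. Let $\omega$
be its weight.

It remains to penalize the omission of dummies. For each $d\in D$ fix
an order of $O-\{d\}$, and consider a split of this order into a prefix
$A$ and a suffix $A'$. If $c,w\in S$ and $a=|A\cap S|$, then
$m=2+a+|A'\cap S|+x_d$, so
\[
1-T_{A\cup\{d\}}-U_{A'\cup\{d\}}=\alpha_{a+1+x_d}-\alpha_{a+2}.
\]
This is zero if $d\in S$. If $d\notin S$ it is nonnegative, and $a$
takes every value from $0$ to $m-2$ as the split varies. The sum over
all splits is then at least $\alpha_1-\alpha_m=1$.

Let $\Pi$ be the sum over all $d$ and all splits. Apply
Lemma~\ref{realize} with $F_c=F+(\omega+1)\Pi$ and $F_w=0$. If $w$ is
present and a dummy is missing, then $F_c\geq1$. If $w$ is missing,
Lemma~\ref{realize}(b) makes $c$ the unique winner.~$\Box$

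\begin{theorem}\label{dadd}
Every efficient bent rule is resistant to destructive control by adding
candidates and by deleting candidates.
\end{theorem}

\paragraph{Proof}
Find the least $m^*\geq2n+7$ with $\Delta(m^*)>0$. It is polynomially
bounded because the rule is bent. Put $J=m^*-k-4\geq n+3$, so that $R$,
$D$, and $k$ spoilers make up $m^*$ candidates. Let $\lambda=0$ and
\[
Q=2\sum_{i=1}^t\prod_{b\in E_i}(1-x_b)-1.
\]
Then $|Q|\leq2t$. Also $Q=-1$ if $S$ meets every $E_i$, and $Q\geq1$
otherwise.

For adding, start with $R\cup D$, allow $k$ additions from $B$, and
apply Lemma~\ref{duel} with $L=(2t+1)(k-\sum_bx_b)$. For deleting,
start with all candidates, allow $n-k$ deletions, and use
$L=(2t+1)(\sum_bx_b-k)$. Deleting $w$ or a dummy fails.

In either problem, any other permitted action that leaves a number of
spoilers different from $k$ has $L\geq2t+1$, so $c$ is the unique
winner. With exactly $k$ spoilers, the lead of $c$ over $w$ is
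$\Delta(m^*)Q$. This is negative if the spoilers form a solution and
positive otherwise. Any solution extends to one of size exactly $k$, so
the reduction is correct.~$\Box$

\medskip
Without a limit, the chair can choose lengths on both sides of $m^*$.
We will handle this by choosing $m^*$ so that no nearby length has a
much larger bend.

\begin{theorem}\label{dpart}
Every efficient strongly bent rule is resistant to destructive control
by adding an unlimited number of candidates, and by partition and
runoff partition of candidates in both tie models.
\end{theorem}

\paragraph{Proof}
Put $\tau=(n+1)t+n-k$ and
\[
Q_0=(n+1)\sum_{i=1}^t\Bigl(1-\prod_{b\in E_i}(1-x_b)\Bigr)
+n-\sum_{b\in B}x_b.
\]
Then $Q_0\geq\tau$ if $S\cap B$ is a solution, and
$0\leq Q_0\leq\tau-1$ otherwise.

Let $g\geq1$ witness that the rule is strongly bent. Find the least
$m_0\geq(8g\tau n)^2$ with $\Delta(m_0)\geq m_0^{-g}$, which is
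polynomially bounded. Starting from $m_0$, repeatedly move to a length
within distance $n$ whose bend is larger by a factor exceeding
$1+1/(2\tau)$. Bends are at most $1$, so the number of moves is at most
$4g\tau\ln m_0\leq4g\tau\sqrt{m_0}$. The total distance moved is at
most $m_0/2$. We stop at a length $m^*\geq3n+7$ with
$\Delta(m^*)\geq m_0^{-g}$ and
\[
\Delta(m)\leq\Bigl(1+\frac1{2\tau}\Bigr)\Delta(m^*)
\quad\text{whenever }|m-m^*|\leq n.
\]

Give each $b\in B$ a twin spoiler $\bar b$, which does not occur in
$Q_0$, and put $J=m^*-n-4\geq2n+3$. Every set containing $R\cup D$ now
has size within $n$ of $m^*$. Let $\mu=\lceil4/\Delta(m^*)\rceil$, and
choose an integer $\lambda$ with
\[
\mu\Delta(m^*)(\tau-\tfrac12)<\lambda<\mu\Delta(m^*)\tau.
\]
This interval has length at least $2$, and both integers are
polynomially bounded. Apply Lemma~\ref{duel} to the $2n$ spoilers, with
this $\lambda$, with $L=0$, and with $Q=-\mu Q_0$.

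If $B'$ is a solution, let $S=R\cup D\cup B'\cup\{\bar b:b\in B-B'\}$.
Then $|S|=m^*$, and the lead of $c$ over $w$ is at most
$\lambda-\mu\Delta(m^*)\tau<0$. The chair can obtain $S$ from $R\cup D$
by adding spoilers. In each partition problem, taking $C_1=S$
eliminates $c$.

If there is no solution, the lead of $c$ in every $S\supseteq R\cup D$
is at least
\[
\lambda-\mu\Bigl(1+\frac1{2\tau}\Bigr)\Delta(m^*)(\tau-1)
\geq\lambda-\mu\Delta(m^*)(\tau-\tfrac12)>0.
\]
Thus $c$ is the unique winner of every candidate set containing it, and
no addition or partition succeeds.~$\Box$

\subsection{Rules Close to Borda}

We now turn to converses. The algorithm below is the known greedy
method for Borda~\cite{LNRVW,NR}, combined with an observation of
Hemaspaandra, Hemaspaandra, and Menton about destructive
partitions~\cite{HHM}.

\begin{lemma}\label{greedy}
Fix an efficient rule. Suppose that an instance has candidate set $C$,
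including spoilers, and that $\Delta(m)=0$ for $N<m\leq|C|$, where
$N\geq2$. Destructive control by adding, unlimited adding, deleting,
and both kinds of TE partition can be decided in time $|C|^N$ times a
polynomial.
\end{lemma}

\paragraph{Proof}
Each problem asks for a set $S$ in which $c$ is not the unique winner,
where $S$ must contain certain candidates, including $c$, and have its
size in a given range. For TE partitions this holds because any such
$S$ can be used as $C_1$, while if there is none, $c$ wins every round
alone.

Try each size $m$ and each rival $w$. If $\alpha^m$ is not Borda, try
all sets of size $m$. If it is Borda, then
\[
(m-1)(\score(c)-\score(w))=\gamma+\sum_{y\in S-\{c,w\}}\gamma_y.
\]
Here $\gamma$ is the majority margin of $c$ over $w$, and $\gamma_y$ is
the number of votes with $c>y>w$ minus the number with $w>y>c$. We
minimize this lead by taking the required candidates and then those
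with the smallest $\gamma_y$.~$\Box$

\medskip
A rule may differ from Borda only at very sparse lengths. To cover such
rules we need hardness at all large input sizes, so the next theorem
uses an assumption stronger than $\mathrm{P}\neq\mathrm{NP}$.

\begin{description}
\item[Assumption H] There is an $\varepsilon>0$ such that every
  deterministic algorithm for vertex cover has worst-case running time
  above $2^{n^\varepsilon}$ on $n$-vertex graphs for all sufficiently
  large $n$.
\end{description}

\begin{theorem}\label{char}
Under Assumption H, the following hold.
\begin{enumerate}
\item[(a)] An efficient scoring rule is resistant to destructive
  control by adding candidates if and only if it is bent. The same is
  true for deleting candidates.
\item[(b)] An efficient pure scoring rule is vulnerable to at least one
  of the fourteen cases of candidate control if and only if it is
  eventually Borda.
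\end{enumerate}
\end{theorem}

\paragraph{Proof}
One direction of (a) is Theorem~\ref{dadd}. For the other, suppose that
the rule is not bent but that vertex cover reduces to the control
problem in time $n^d$, for an integer $d$. Fix an integer
$u>1/\varepsilon$. For infinitely many $N$, the rule is Borda
throughout $[N,N^{ud}]$, since otherwise its non-Borda lengths would be
dense. For $n=N^u$, the reduction and Lemma~\ref{greedy} solve vertex
cover in time $n^{O(N)}=2^{O(n^{1/u}\log n)}$. This contradicts H.

For (b), an eventually Borda rule has a polynomial-time algorithm for
destructive adding by Lemma~\ref{greedy}. It is not immune, since
adding a solution in Lemma~\ref{base} unseats the previous winner.

Now take a pure rule that is not eventually Borda. We claim that
$\Delta(m)\geq m^{-3}$ for infinitely many $m$. Suppose not. For large
$m$, any two of the gaps $\alpha_j-\alpha_{j+1}$ then differ by less
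than $m^{-2}$, and their mean is $1/(m-1)$. So the gaps are positive,
and the ratio of any two is at most $(m+1)/(m-1)\leq7/5$. Deleting an
interior entry of $\alpha^{m+1}$ would merge two gaps and create a
ratio of at least $10/7>7/5$ in $\alpha^m$. Hence, for large $m$, the
deleted entry is always the first or last. Any two unequal gaps at a
large non-Borda length therefore keep their ratio at all greater
lengths. But the ratios tend to $1$, a contradiction.

Let $M(n)=(24n^4)^2$. By the claim, for infinitely many $n$ the
interval $[M(n),M(n+1)]$ contains a length $m$ with
$\Delta(m)\geq m^{-3}$. We can search for one in polynomial time. A
graph on $n$ vertices has $\tau\leq n^3$, so this length can serve as
$m^*$ in Theorem~\ref{dadd}, or as $m_0$ with $g=3$ in
Theorem~\ref{dpart}. A polynomial-time algorithm for any destructive
case would thus solve vertex cover in polynomial time for infinitely
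many $n$, with exhaustive search used for the remaining $n$. This
contradicts H. The constructive cases are NP-hard, and H implies
$\mathrm{P}\neq\mathrm{NP}$.~$\Box$

\subsection{Results Derived for Related Problems}

The constructive proofs never compare the vectors used in different
subelections. They therefore cover more than scoring rules.

\begin{theorem}
Suppose that in every election with at least two candidates, a voting
system selects a nonempty subset of the winners under some nonconstant
scoring vector, which may depend on the election. Then the system is
resistant to all seven constructive cases of candidate control.
\end{theorem}

\paragraph{Proof}
Theorems~\ref{cadd}, \ref{cdel}, and~\ref{cpart} use only two kinds of
fact about a subelection: that a specified candidate is its unique
winner under every vector, or that a specified candidate is a winner
under no vector. Both kinds carry over to the given system.~$\Box$

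\medskip
This covers scoring rules with arbitrary tie-breaking. It also covers
Bucklin voting, which had been treated separately~\cite{EFRS}.

In the nomination model of Faliszewski et al.~\cite{FGLLM}, the
candidates are divided into parties, and each party nominates exactly
one member. Possible President asks whether some choice of nominees
makes a given party's nominee a winner. Necessary President asks
whether a given nominee is a winner for every choice by the other
parties. Possible President is known to be hard for Borda and for
several families of scoring rules~\cite{SCT}. Cechl\'arov\'a and
Schlotter showed that Necessary President is in P for Borda, and
coNP-complete for rules that distinguish only a constant number of top
positions or a constant number of bottom positions~\cite{CS}.

\begin{theorem}
Possible President is NP-hard for every scoring rule, and Necessary
President is coNP-complete for every efficient bent rule. Both results
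hold for parties of size at most two.
\end{theorem}

\paragraph{Proof}
Give each $b\in B$ a twin spoiler $\bar b$. Make each pair
$\{b,\bar b\}$ a party, and put every other candidate in a party alone.
For Possible President, use the construction of Lemma~\ref{base} with
these $2n$ spoilers and the same score table. Then $z$ wins exactly
when the nominated members of $B$ form a solution.

For Necessary President, take the least non-Borda length
$m^*\geq3n+7$, and let $J=m^*-n-4$. Every choice of nominees has size
$m^*$. Apply Lemma~\ref{duel} with $\lambda=0$, $L=0$, and
$Q=2\tau-1-2Q_0$, where $\tau$ and $Q_0$ are as in
Theorem~\ref{dpart}. Then $c$ fails to win exactly when the nominated
members of $B$ form a solution. Membership in coNP holds because a
choice of nominees can be checked in polynomial time.~$\Box$

\section{Conclusions}

Resistance to constructive candidate control is a property of scoring
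rules as a class. Resistance to destructive control depends on how the
rule departs from Borda. Our classification leaves some cases open. For
destructive unlimited adding and destructive partitions, we do not
classify rules that are bent but not strongly bent, and for destructive
TP partitions we have no general result for rules that are not bent.
Control by partition of voters is a natural next target for a theorem
about all scoring rules.

All of our hardness results concern the worst case, and the
constructions use many voters and many dummy candidates. Chen et al.\
showed that having few voters can make candidate control
easier~\cite{CFNT}. It would be useful to know for which scoring rules
the resistances proved here survive that restriction.

\begin{thebibliography}{CFNT17}
\small

\bibitem[Arr50]{Arr}
K.~Arrow. A difficulty in the concept of social welfare.
\emph{Journal of Political Economy}, 58, 1950.

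\bibitem[BD10]{BD}
N.~Betzler and B.~Dorn. Towards a dichotomy for the Possible Winner
problem in elections based on scoring rules. \emph{Journal of Computer
and System Sciences}, 76, 2010.

\bibitem[BR12]{BR}
D.~Baumeister and J.~Rothe. Taking the final step to a full dichotomy
of the possible winner problem in pure scoring rules. \emph{Information
Processing Letters}, 112, 2012.

\bibitem[BTT92]{BTT}
J.~Bartholdi, C.~Tovey, and M.~Trick. How hard is it to control an
election? \emph{Mathematical and Computer Modelling}, 16, 1992.

\bibitem[CFNT17]{CFNT}
J.~Chen, P.~Faliszewski, R.~Niedermeier, and N.~Talmon. Elections with
few voters: Candidate control can be easy. \emph{Journal of Artificial
Intelligence Research}, 60, 2017.

\bibitem[CS26]{CS}
K.~Cechl\'arov\'a and I.~Schlotter. Necessary President in elections
with parties. In \emph{Proceedings of AAMAS}, 2026. arXiv:2602.10601.

\bibitem[DJL01]{DJL}
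B.~Dutta, M.~Jackson, and M.~Le Breton. Strategic candidacy and voting
procedures. \emph{Econometrica}, 69, 2001.

\bibitem[EFRS15]{EFRS}
G.~Erd\'elyi, M.~Fellows, J.~Rothe, and L.~Schend. Control complexity
in Bucklin and fallback voting: A theoretical analysis. \emph{Journal
of Computer and System Sciences}, 81, 2015.

\bibitem[EFS11]{EFS}
E.~Elkind, P.~Faliszewski, and A.~Slinko. Cloning in elections: Finding
the possible winners. \emph{Journal of Artificial Intelligence
Research}, 42, 2011.

\bibitem[ENR09]{ENR}
G.~Erd\'elyi, M.~Nowak, and J.~Rothe. Sincere-strategy preference-based
approval voting fully resists constructive control and broadly resists
destructive control. \emph{Mathematical Logic Quarterly}, 55, 2009.

\bibitem[FGL$^+$16]{FGLLM}
P.~Faliszewski, L.~Gourv\`es, J.~Lang, J.~Lesca, and J.~Monnot. How
hard is it for a party to nominate an election winner? In
\emph{Proceedings of IJCAI}, 2016.

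\bibitem[FHHR09]{FHHR}
P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe. Llull
and Copeland voting computationally resist bribery and constructive
control. \emph{Journal of Artificial Intelligence Research}, 35, 2009.

\bibitem[GJ79]{GJ}
M.~Garey and D.~Johnson. \emph{Computers and Intractability}.
W.~H.~Freeman, 1979.

\bibitem[HHM20]{HHM}
E.~Hemaspaandra, L.~Hemaspaandra, and C.~Menton. Search versus decision
for election manipulation problems. \emph{ACM Transactions on
Computation Theory}, 12, 2020.

\bibitem[HHR07]{HHR}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe. Anyone but him: The
complexity of precluding an alternative. \emph{Artificial
Intelligence}, 171, 2007.

\bibitem[HHS14]{HHS}
E.~Hemaspaandra, L.~Hemaspaandra, and H.~Schnoor. A control dichotomy
for pure scoring rules. In \emph{Proceedings of AAAI}, 2014.
arXiv:1404.4560.

\bibitem[HS16]{HS}
E.~Hemaspaandra and H.~Schnoor. Dichotomy for pure scoring rules under
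manipulative electoral actions. In \emph{Proceedings of ECAI}, 2016.
See also arXiv:1604.05264.

\bibitem[Lin11]{Lin}
A.~Lin. The complexity of manipulating $k$-approval elections. In
\emph{Proceedings of ICAART}, 2011.

\bibitem[LNR$^+$15]{LNRVW}
A.~Loreggia, N.~Narodytska, F.~Rossi, K.~B.~Venable, and T.~Walsh.
Controlling elections by replacing candidates or votes. In
\emph{Proceedings of AAMAS}, 2015.

\bibitem[Men13]{Men}
C.~Menton. Normalized range voting broadly resists control.
\emph{Theory of Computing Systems}, 53, 2013. Preprint on arXiv, May
2010.

\bibitem[MR18]{MR}
C.~Maushagen and J.~Rothe. Complexity of control by partitioning veto
elections and of control by adding candidates to plurality elections.
\emph{Annals of Mathematics and Artificial Intelligence}, 82, 2018.

\bibitem[NR21]{NR}
M.~Neveling and J.~Rothe. Control complexity in Borda elections:
Solving all open cases of offline control and some cases of online
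control. \emph{Artificial Intelligence}, 298, 2021.

\bibitem[Saa89]{Saa}
D.~Saari. A dictionary for voting paradoxes. \emph{Journal of Economic
Theory}, 48, 1989.

\bibitem[SCT24]{SCT}
I.~Schlotter, K.~Cechl\'arov\'a, and D.~Trellov\'a. Parameterized
complexity of candidate nomination for elections based on positional
scoring rules. \emph{Autonomous Agents and Multi-Agent Systems}, 38,
2024.

\end{thebibliography}

\end{document}
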